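\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sym}{sym}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathscr{L}_g}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GC}{\Gamma_{\mathbb{C}}}

\begin{document}

\title[Hybrid subconvexity for degree six $L$-functions]{The First Moment and Hybrid Subconvexity of $\sym^2f\times g$ $L$-Functions in the Weight Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Young, and later Balkanova and Frolenkov, obtained hybrid subconvex bounds for symmetric square $L$-functions in ranges where the conductor drops. We treat the cuspidal counterpart of this problem. For Hecke cusp forms $f$ and $g$ of level one and weights $k$ and $2l$ with $l<k$, we show that $L(1/2,\sym^2f\times g)\ll k^{6/5+\epsilon}+(kl)^{2/3+\epsilon}$. This is subconvex for $k^{2/5+\delta}\le l\le k-k^{2/3+\delta}$. The bound comes from an asymptotic formula for the first moment over $f$ in short intervals of weights, valid uniformly for every $g$. The proof rests on an exact identity between this moment and the first moment of the quadratic twists of $g$.
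\end{abstract}

\maketitle

\section{Introduction}

Let $H_k$ be the set of normalized Hecke cusp forms of weight $k$ for $\Gamma=\SL_2(\Z)$, and let $f\in H_k$, $g\in H_{2l}$. The subconvexity problem for the degree six $L$-function of $\sym^2f\times g$ depends strongly on which of the two forms dominates. For a fixed symmetric square and a varying Maass form, Li \cite{Li} replaced the convexity exponent $3/2$ by $11/8$, and Lin, Nunes and Qi \cite{LNQ} reached $6/5$. Much less is known when $f$ dominates. For $l<k$ the convexity bound is
\begin{equation}\label{convexity}
L(1/2,\sym^2f\times g)\ll \bigl(kl(k-l)\bigr)^{1/2+\epsilon}.
\end{equation}
If $l$ is small compared with $k$, two of the six archimedean parameters are small as well, and the conductor drops. The same phenomenon obstructs a power saving in quantum unique ergodicity.

In level one, progress in this regime has concerned the case where $g$ is replaced by an Eisenstein series. For a Maass form $u_j$ with spectral parameter $t_j$, the central value then becomes $|L(1/2+it,\sym^2u_j)|^2$. Khan and Young \cite{KY} broke the convexity bound for $t_j^{6/7+\delta}\le|t|\le(2-\delta)t_j$, and Balkanova and Frolenkov \cite{BF} lowered the exponent $6/7$ to $2/3$. Both papers proceed through the estimate
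\begin{equation}\label{KYmoment}
\sum_{T<t_j\le T+\Delta}|L(1/2+it,\sym^2u_j)|^2\ll \Delta T^{1+\epsilon}.
\end{equation}
For bounded $t$, Khan and Young proved \eqref{KYmoment} with $\Delta\ge T^{1/5+\epsilon}$, and they raised the question of replacing the Eisenstein series by a fixed cusp form \cite[Section 1.2]{KY}. Wang, Wang and Zhu \cite{WWZ} recently obtained the corresponding bound for the quantum variance of a fixed test function.

For a varying cusp form $g$, hybrid subconvex bounds are known when $g$ has bounded weight and growing level \cite{HMQ,Leung}. Averages over $g$ with $f$ large were studied by Blomer, Khan and Young \cite{BKY} and by Humphries and Khan \cite{HK}. As far as we know, no power saving over \eqref{convexity} was available for any $l\le k^{1-\delta}$. We prove the following bound.

\begin{thm}\label{thm:sub}
Let $f\in H_k$ and $g\in H_{2l}$ with $l<k$. Then
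\begin{equation}\label{mainbound}
L(1/2,\sym^2f\times g)\ll_{\epsilon} k^{6/5+\epsilon}+(kl)^{2/3+\epsilon}.
\end{equation}
For every fixed $\delta>0$, this saves a power of $k$ over \eqref{convexity} in the range
\[
k^{2/5+\delta}\le l\le k-k^{2/3+\delta}.
\]
\end{thm}

The theorem gives nothing beyond convexity for $l\le k^{2/5}$, and in particular for fixed $g$. If $l<k$ is even, the central value vanishes because of the root number, so only odd $l$ need to be considered. Put
\[
\M_k(g):=\sum_{f\in H_k}\omega_fL(1/2,\sym^2f\times g),\qquad
\omega_f:=\frac{2\pi^2}{(k-1)L(1,\sym^2f)},
\]
so that $\M_k(g)=0$ for odd $k$. We deduce Theorem \ref{thm:sub} by positivity from the next result.

\begin{thm}\label{thm:mom}
Fix $\delta>0$ and a smooth function $w$ supported in $[-1,1]$. Let $K^{\delta}\le\Delta\le K^{1-\delta}$. Uniformly for odd $l\le K$ and $g\in H_{2l}$,
\begin{multline}\label{AF}
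\sum_{k>l}w\Bigl(\frac{k-K}{\Delta}\Bigr)\M_k(g)=L(1,\sym^2g)\sum_{k>l}w\Bigl(\frac{k-K}{\Delta}\Bigr)\\
+O\left(K^{\epsilon}\left(\frac{K^{1/2}}{\Delta^{3/2}}+\frac{l}{(K\Delta)^{1/2}}+\frac{l^{2/3}\Delta^{1/2}}{K^{1/2}}\right)\right),
\end{multline}
where both sums run over all integers $k>l$.
\end{thm}

Thus the mean of $\M_k(g)$ over even $k$ is asymptotic to $2L(1,\sym^2g)$ as soon as $\Delta\ge K^{\epsilon}\bigl(K^{1/5}+(l^2/K)^{1/3}\bigr)$. The choice $K=l$ is allowed. By Ichino's formula \cite{Ichino}, the first term $\M_{l+1}(g)$ is a weighted version of the mass of the pullback of the Saito--Kurokawa lift of $g$, for which Liu and Young \cite{LY} conjectured an asymptotic formula. We do not isolate this term, but \eqref{AF} gives the expected mean for every $g$ once $l^{1/3+\epsilon}$ consecutive weights are included.

Theorem \ref{thm:mom} is in turn derived from an exact formula. If $-m=Dn^2$ with $D<0$ a fundamental discriminant, let
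\begin{equation}\label{Ldef}
\LL(m):=L(1/2,g\times\chi_D)\,b_D(n)^2,\qquad
b_D(n):=\sum_{e\mid n}\frac{\mu(e)\chi_D(e)}{\sqrt e}\lambda_g\Bigl(\frac ne\Bigr).
\end{equation}
For $m\equiv1,2\pmod 4$ let $\LL(m):=0$.

\begin{thm}\label{thm:rec}
Let $l$ be odd and $g\in H_{2l}$. For every integer $k>l$, even or odd,
\begin{equation}\label{reciprocity}
\M_k(g)=L(1,\sym^2g)+\sum_{m=1}^{\infty}\sum_{d=1}^{\infty}(-1)^{dm}\LL(m)\,\Phi_k\Bigl(\frac{d\sqrt m}{2}\Bigr).
\end{equation}
The series converges absolutely, and
\begin{equation}\label{Phidef}
\Phi_k(\xi):=2\pi\iint\limits_{0<t<s<\pi-t}\frac{\sin((2k-2)t)\sin((2l-1)s)}{\sin t}\,
J_0\Biggl(2\pi\xi\sqrt{\frac{\sin^2s}{\sin^2t}-1}\Biggr)dt\,ds.
\end{equation}
\end{thm}

To prove \eqref{reciprocity}, we use the period formula of Ichino \cite{Ichino}, Qiu \cite{Qiu} and Xue \cite{Xue6} to identify $\M_k(g)$ with the norm of a Taylor coefficient of the Jacobi form attached to $g$. We then compute this norm by unfolding. The idea of passing from such a moment to quadratic twists, through the norm of a half-integral weight form multiplied by a theta function, is due to Nelson \cite{Ntheta,Nsym}, who used it in the level aspect with $g$ fixed. In the Eisenstein case, the analogue of the right-hand side of \eqref{reciprocity} is the second moment of quadratic Dirichlet $L$-functions that appears at the end of the argument in \cite{KY}.

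Two further points make the result uniform. First, \eqref{reciprocity} holds also for odd $k$, where its left-hand side is zero. Averaging over all integers $k$ therefore localizes \eqref{Phidef} near $t=0$, and the remaining phase is non-degenerate whatever the size of $l$. Second, the quadratic large sieve alone loses a factor $l^{1/2}$ in the first moment of $\LL(m)$. We avoid this loss for $m\ge l$, and reduce it sufficiently for $m<l$, by viewing $\LL(m)$ as the square of a Fourier coefficient.

Section \ref{sec:prelim} fixes the normalizations. The norm is computed in Section \ref{sec:norm} and related to central values in Section \ref{sec:period}, which leads to Theorem \ref{thm:rec} in Section \ref{sec:rec}. Sections \ref{sec:twists} and \ref{sec:kernel} bound the arithmetic and the analytic factor in \eqref{reciprocity}. Theorems \ref{thm:mom} and \ref{thm:sub} follow in Section \ref{sec:end}.

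\section{Notation and preliminaries}\label{sec:prelim}

We write $e(x)=e^{2\pi ix}$ and $\tau=x+iy$. The letters $\epsilon$ and $A$ denote arbitrarily small and arbitrarily large constants. Hecke eigenvalues are normalized so that $|\lambda_f(p)|\le2$. For cusp forms of weight $k$ let $\langle f_1,f_2\rangle=\int_{\Gamma\backslash\HH}f_1\overline{f_2}\,y^{k-2}dx\,dy$. Then
\begin{equation}\label{omega}
\omega_f=\frac{G_k}{\langle f,f\rangle},\qquad G_k:=\frac{\Gamma(k-1)}{(4\pi)^{k-1}},
\end{equation}
and $k^{-\epsilon}\ll L(1,\sym^2f)\ll k^{\epsilon}$ by \cite{HL}.

All $L$-functions are written without their gamma factors. For $l<k$, the gamma factor of $L(s,\sym^2f\times g)$ is
\[
\GC(s+k+l-\tfrac32)\,\GC(s+l-\tfrac12)\,\GC(s+k-l-\tfrac12),\qquad \GC(s)=2(2\pi)^{-s}\Gamma(s),
\]
and the root number is $(-1)^{l-1}$. From now on $l$ is odd.

\subsection{The form of half-integral weight}
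Let
\[
h(\tau)=\sum_{m\equiv0,3\ (4)}\gamma(m)m^{l/2-1/4}e(m\tau),\qquad\gamma(m)\in\R,
\]
be the eigenform of weight $l+1/2$ in Kohnen's plus space that corresponds to $g$. Put $\langle h,h\rangle=\frac16\int_{\Gamma_0(4)\backslash\HH}|h|^2y^{l-3/2}dx\,dy$. By Kohnen and Zagier \cite{KZ}, for fundamental $D<0$,
\[
\gamma(|D|)^2=\frac{\Gamma(l)}{\pi^l}\frac{\langle h,h\rangle}{\langle g,g\rangle}L(1/2,g\times\chi_D),\qquad
\gamma(|D|n^2)=\gamma(|D|)b_D(n).
\]
We scale $h$ so that
\begin{equation}\label{hnorm}
\langle h,h\rangle=\frac{\pi^l}{\Gamma(l)}\langle g,g\rangle=\frac{2}{\pi}\,\frac{\Gamma(l+1/2)}{(4\pi)^{l+1/2}}L(1,\sym^2g).
\end{equation}
Then $\gamma(m)^2=\LL(m)$ for all $m$. The Rankin--Selberg asymptotic formula for $h$ takes the form
\begin{equation}\label{RS}
S(Z):=\sum_{m\le Z}\LL(m)\sim\frac{6}{\pi^2}L(1,\sym^2g)\,Z\qquad(Z\to\infty).
\end{equation}
We use \eqref{RS} only for a fixed $g$.

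\subsection{The Jacobi form}
For a function $\varphi(\tau,z)$ on $\HH\times\mathbb{C}$, a matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ and a row vector $X=(\alpha,\beta)\in\R^2$, set
\begin{align*}
\varphi|M&=(c\tau+d)^{-l-1}e\Bigl(\frac{-cz^2}{c\tau+d}\Bigr)\varphi\Bigl(M\tau,\frac{z}{c\tau+d}\Bigr),\\
\varphi|X&=e(\alpha^2\tau+2\alpha z+\alpha\beta)\,\varphi(\tau,z+\alpha\tau+\beta).
\end{align*}
Then $(\varphi|X)|M=(\varphi|M)|(XM)$, and $(\varphi|X)|X'$ equals $\varphi|(X+X')$ up to a constant of modulus one \cite[\S1]{EZ}. By \cite[\S5]{EZ},
\[
\phi(\tau,z):=\sum_{m\ge1}\ \sum_{r\equiv m\ (2)}\gamma(m)m^{l/2-1/4}e\Bigl(\frac{m+r^2}{4}\tau+rz\Bigr)
\]
is a Jacobi cusp form of weight $l+1$ and index one. Thus $\phi|M=\phi|X=\phi$ for $M\in\Gamma$ and $X\in\Z^2$.

Let $k=l+1+j$ with $j\ge0$, and let $C_j^l$ be the Gegenbauer polynomial. Define
\begin{equation}\label{psidef}
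\psi_k(u):=\frac{N_j}{(1+u^2)^{l/2}}\,C_j^l\Bigl(\frac{u}{\sqrt{1+u^2}}\Bigr),\qquad
N_j^2:=\frac{2^{2l-1}j!\,(k-1)\Gamma(l)^2}{\pi\,\Gamma(j+2l)}.
\end{equation}
The formula for the norm of $C_j^l$ \cite[Table 18.3.1]{DLMF} gives
\begin{equation}\label{psinorm}
\int_{\R}\psi_k(u)^2\frac{du}{1+u^2}=1.
\end{equation}

Let $\mathcal D_k$ be the differential operator with constant coefficients, followed by restriction to $z=0$, for which
\[
\mathcal D_k\,e(n\tau+rz)=2^{-l}N_j\,n^{j/2}C_j^l\Bigl(\frac{r}{2\sqrt n}\Bigr)e(n\tau).
\]
Up to a constant, $\mathcal D_k\varphi$ is the $j$th development coefficient of \cite[\S3]{EZ}. For every holomorphic $\varphi$ and either parity of $j$, it satisfies
\begin{equation}\label{covariance}
\mathcal D_k(\varphi|M)(\tau)=(c\tau+d)^{-k}(\mathcal D_k\varphi)(M\tau),\qquad M\in\SL_2(\R).
\end{equation}
Put $\Xi_k(\tau;X):=\mathcal D_k(\phi|X)(\tau)$. Explicitly, with $n=(m+(r+2\alpha)^2)/4$,
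\begin{equation}\label{Xi}
\Xi_k(\tau;X)=e(\alpha\beta)\sum_{m\ge1}\ \sum_{r\equiv m\ (2)}\frac{\gamma(m)}{m^{1/4}}\,\psi_k\Bigl(\frac{r+2\alpha}{\sqrt m}\Bigr)n^{(k-1)/2}e(n\tau+r\beta).
\end{equation}
The function $\Xi_k:=\Xi_k(\,\cdot\,;0)$ is a cusp form of weight $k$ for $\Gamma$. It vanishes for odd $k$.

\subsection{An oscillatory integral}
We need a standard estimate in a form that is insensitive to the linear part of the phase.

\begin{lem}\label{lem:osc}
Let $V\ge1$. Suppose that $a$ is supported in a bounded subset of $\R^2$ and that $a$ and its derivatives are $O(1)$. Let $\vartheta$ be a real function such that, in a fixed neighbourhood of this support, all derivatives of order at least two are $O(V)$ and $|\det\operatorname{Hess}\vartheta|\gg V^2$. Then $\int ae^{i\vartheta}\ll V^{-1}$.
\end{lem}

\begin{proof}
After a finite partition of unity, $a$ is supported in a disc so small that $|\nabla\vartheta(p+q)-\nabla\vartheta(p)|\gg V|q|$ whenever $p$ and $p+q$ lie in it. The $p$-derivatives of $\vartheta(p+q)-\vartheta(p)$ are $O(V|q|)$. Integrating by parts in $p$, we obtain
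\[
\Bigl|\int ae^{i\vartheta}\Bigr|^2=\iint a(p+q)\overline{a(p)}e^{i(\vartheta(p+q)-\vartheta(p))}dp\,dq\ll\int_{\R^2}\frac{dq}{(1+V|q|)^{3}}\ll V^{-2}.\qedhere
\]
\end{proof}

\section{Evaluation of $\langle\Xi_k,\Xi_k\rangle$}\label{sec:norm}

In this section $g$ and $k$ are fixed, and implied constants may depend on them. Let
\[
P(\tau;X):=y^k|\Xi_k(\tau;X)|^2,\qquad F_k(\xi):=\int_{\R}\psi_k(u)^2e(-u\xi)\,du.
\]
The invariance of $\phi$ and \eqref{covariance} show that $P$ is $\Z^2$-periodic in $X$ and that
\begin{equation}\label{Pinv}
P(M\tau;X)=P(\tau;XM),\qquad M\in\Gamma.
\end{equation}

\begin{lem}\label{lem:norm}
For every integer $k>l$,
\begin{equation}\label{Nk}
\mathcal N_k:=\int_{\Gamma\backslash\HH}\int_{\R^2/\Z^2}P(\tau;X)\,dX\frac{dx\,dy}{y^2}=\frac{(k-1)G_k}{\pi^2}L(1,\sym^2g),
\end{equation}
and, with an absolutely convergent series,
\begin{equation}\label{unfolded}
\langle\Xi_k,\Xi_k\rangle=\mathcal N_k+G_k\sum_{m,d\ge1}(-1)^{dm}\LL(m)F_k\Bigl(\frac{d\sqrt m}{2}\Bigr).
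\end{equation}
\end{lem}

\begin{proof}
Expand $P(\tau;X)=\sum_{v}P_v(\tau)e(Xv)$, where $v$ runs over integral column vectors. By \eqref{Pinv} we have $P_v(M\tau)=P_{M^{-1}v}(\tau)$. For $d\in\Z$, write $P_d$ for the coefficient with $v=(d,0)^{T}$.

We first compute the mean of $P_d$ over $x\in[0,1]$. Open the square in \eqref{Xi}. Integration over $\beta$ forces the two values of $r$ to agree. The two values of $m$ are then congruent modulo $4$, and integration over $x$ forces them to agree too. The sum over $r\equiv m\ (2)$ and the integral over $\alpha\in[0,1]$ combine into an integral over $u=(r+2\alpha)/\sqrt m\in\R$. Since $e(-d\alpha)=(-1)^{dm}e(-d\sqrt m\,u/2)$, we get, with $n=m(1+u^2)/4$,
\begin{equation}\label{Pd}
\int_0^1P_d(\tau)\,dx=\frac{y^k}{2}\sum_{m\ge1}(-1)^{dm}\LL(m)\int_{\R}\psi_k(u)^2n^{k-1}e^{-4\pi ny}e\Bigl(-\frac{d\sqrt m\,u}{2}\Bigr)du.
\end{equation}
Note that $\psi_k(u)^2(1+u^2)^{k-1}$ is a polynomial in $u$ of degree $2j$.

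For $d=0$, the right-hand side of \eqref{Pd} is $y\sum_m\LL(m)W(my)$, where
\[
W(Z)=\frac12\int_{\R}\psi_k(u)^2\Bigl(\frac{Z(1+u^2)}{4}\Bigr)^{k-1}e^{-\pi Z(1+u^2)}du
\]
is a polynomial multiple of $Z^{l-1/2}e^{-\pi Z}$. By \eqref{psinorm},
\[
\int_0^{\infty}W(Z)\,dZ=\frac{2\Gamma(k)}{(4\pi)^k}=\frac{(k-1)G_k}{2\pi}.
\]
Let $y\to0$. The function $P_0$ is continuous, bounded and $\Gamma$-invariant, so the left-hand side of \eqref{Pd} tends to $3\mathcal N_k/\pi$ by the equidistribution of closed horocycles \cite{Sarnak}. By \eqref{RS} and partial summation, the right-hand side tends to $6\pi^{-2}L(1,\sym^2g)\int W$. This proves \eqref{Nk}.

On the standard fundamental domain, $P$ and all its $X$-derivatives decay exponentially in $y$, because $n\ge3/4$ in \eqref{Xi}. Hence $\sum_v|P_v|$ is integrable there. Fix representatives $M$ for $\Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty$ is the upper triangular subgroup. Each $v\ne0$ is uniquely of the form $M^{-1}(d,0)^T$ with $d\neq0$. Integrating $P(\tau;0)=\sum_vP_v(\tau)$ and unfolding, we find
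\[
\langle\Xi_k,\Xi_k\rangle=\mathcal N_k+\sum_{d\ne0}\int_0^{\infty}\int_0^1P_d(\tau)\frac{dx\,dy}{y^2}.
\]

The $u$-integral in \eqref{Pd} is the Fourier transform of a polynomial times a Gaussian. For some $C$ it is therefore
\[
\ll(m+y+y^{-1})^{C}\exp\Bigl(-\pi my-\frac{d^2}{2y}\Bigr).
\]
Since $\LL(m)\ll m$, the sums over $m\ge1$, $d\ne0$ and the integral over $y$ converge absolutely. Finally, $\int_0^\infty n^{k-1}e^{-4\pi ny}y^{k-2}dy=G_k$ and $F_k$ is even. This gives \eqref{unfolded}.
\end{proof}

\section{The period formula}\label{sec:period}

For $k=l+1$ the next lemma is Ichino's theorem \cite{Ichino}. Formulas for general weights, in other normalizations, were given by Xue \cite{Xue6} and Chen \cite{Chen}. We need the exact dependence on both weights, so we derive our version from Qiu's theorem, which is also the route taken in \cite{Xue6}.

\begin{lem}\label{lem:period}
For even $k>l$ and $f\in H_k$,
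\begin{equation}\label{period}
|\langle\Xi_k,f\rangle|^2=\frac{(k-1)G_k^2}{\pi^2}\,L(1/2,\sym^2f\times g).
\end{equation}
In particular, the central value is non-negative.
\end{lem}

\begin{proof}
The form $\phi$ generates an irreducible cuspidal representation $\Pi$ of the adelic Jacobi group. Multiplication by theta functions identifies $\widetilde\pi\otimes\omega$ isometrically with $\Pi$. Here $\omega$ is the Schr\"odinger--Weil representation, and $\widetilde\pi$ is a cuspidal representation of the metaplectic group in the Waldspurger packet of $g$; see \cite[Chapter 7]{BS}. Put
\[
\mathcal R:=\frac{L(1/2,\sym^2f\times g)}{L(1,\sym^2f)L(1,\sym^2g)},
\]
and let $\mathcal R_p$ be the corresponding quotient of Euler factors.

We use the formula of Qiu \cite[Theorem 4.5]{Qiu}, which is also the case $n=m=1$ of \cite{XueFJ}. For factorizable vectors $\mathbf v\in\Pi$ and $\mathbf f$ in the representation generated by $f$, it states that
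\begin{equation}\label{Qiu}
\Bigl|\int_{\SL_2(\Q)\backslash\SL_2(\mathbb A)}\mathbf v\,\overline{\mathbf f}\,\Bigr|^2
=c_0\|\mathbf v\|^2\|\mathbf f\|^2\,\mathcal R\,I_\infty\prod_p\frac{I_p}{\zeta_p(2)\mathcal R_p}.
\end{equation}
Here the local vectors are scaled to have norm one,
\[
I_\nu=\int_{\SL_2(\Q_\nu)}\langle\sigma\mathbf v_\nu,\mathbf v_\nu\rangle\overline{\langle\sigma\mathbf f_\nu,\mathbf f_\nu\rangle}\,d\sigma,
\]
the group $K_p=\SL_2(\Z_p)$ has volume one, and $c_0>0$ depends only on the choice of measures.

We take for $\mathbf f$ the adelic lift of $f$, and for $\mathbf v$ the lift of $\Xi_k(\tau;X)$. The latter is obtained from the lift of $\phi$ by differentiation at infinity, so it lies in $\Pi$ and has the same finite components. Up to absolute constants, the integral in \eqref{Qiu} is $\langle\Xi_k,f\rangle$, and the squared norms are $\mathcal N_k$ and $\langle f,f\rangle$.

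\emph{The infinite place.} For every $X$, the function $\Xi_k(\tau;X)$ is holomorphic in $\tau$. Together with \eqref{covariance}, this says that $\mathbf v_\infty$ is a lowest weight vector of weight $k$ for $\SL_2(\R)$. It therefore has the same matrix coefficient as $\mathbf f_\infty$. The modulus of this coefficient is $\cosh^{-k}(\varrho/2)$, where $\varrho$ is the distance from $i$ to $\sigma i$. Hence, for the usual measure,
\[
I_\infty=2\pi\int_0^\infty\frac{\sinh\varrho\,d\varrho}{\cosh^{2k}(\varrho/2)}=\frac{4\pi}{k-1}.
\]

\emph{The finite places.} The following computation covers $p=2$ as well. Let $a=\operatorname{diag}(p,p^{-1})$ and $B_i=\int_{K_pa^iK_p}\langle\sigma\mathbf v_p,\mathbf v_p\rangle d\sigma$. By \cite[\S\S4--5]{EZ}, for every $n\ge1$,
\[
n^{l-3}\sum_M\ \sum_{X\in(\Z/n\Z)^2}(\phi|n^{-1}M)|X=\lambda_g(n)n^{l-1/2}\phi.
\]
Here $M$ runs modulo $\Gamma$ over the integral matrices of determinant $n^2$ whose entries have a square as greatest common divisor. Take $n=p^i$ and pair with $\phi$. The sum over $X$ contributes a factor $n^2$, and we obtain $B_i+B_{i-2}+B_{i-4}+\dots=\lambda_g(p^i)p^{i/2}$. Thus
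\[
\sum_{i\ge0}B_ip^{-i}z^i=\frac{1-p^{-2}z^2}{E(z)},\qquad E(z):=1-\lambda_g(p)p^{-1/2}z+p^{-1}z^2.
\]
Let $z_p,1,z_p^{-1}$ be the Satake parameters of $\sym^2f$. Macdonald's formula reads
\[
\langle a^i\mathbf f_p,\mathbf f_p\rangle=\frac{p^{-i}}{1+p^{-1}}\sum_{z=z_p^{\pm1}}\frac{1-p^{-1}z^{-1}}{1-z^{-1}}z^i,
\]
interpreted as a limit if $z_p=1$. Consequently,
\begin{align*}
I_p&=\frac{1}{1+p^{-1}}\sum_{z=z_p^{\pm1}}\frac{(1-p^{-1}z^{-1})(1-p^{-2}z^2)}{(1-z^{-1})E(z)}\\
&=\frac{(1-p^{-1}z_p)(1-p^{-1})(1-p^{-1}z_p^{-1})E(-1)}{(1+p^{-1})E(z_p)E(z_p^{-1})}.
\end{align*}
We have $L_p(1/2,\sym^2f\times g)^{-1}=E(z_p)E(1)E(z_p^{-1})$ and $L_p(1,\sym^2g)^{-1}=(1-p^{-1})E(1)E(-1)$. It follows that $I_p=\zeta_p(2)\mathcal R_p$.

\emph{The constant.} By \eqref{Qiu}, \eqref{Nk} and \eqref{omega}, formula \eqref{period} holds up to an absolute constant factor. To find it, take $l=11$ and $k=12$, where $\phi(\tau,0)\ne0$ by \cite[\S3]{EZ}. In this case \cite[Theorem 2.1]{Ichino} gives
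\[
|\langle\phi(\,\cdot\,,0),f\rangle|^2=2^{-l-1}\frac{\langle h,h\rangle}{\langle g,g\rangle}\,\GC(2l)\GC(l)\GC(1)\,L(1/2,\sym^2f\times g).
\]
Since $\Xi_{l+1}=2^{-l}N_0\,\phi(\,\cdot\,,0)$, inserting \eqref{hnorm} and \eqref{psidef} yields exactly \eqref{period}. So the factor is one.
\end{proof}

\begin{rem}
For $l=9$ and $k=12$, formula \eqref{period} gives $L(1/2,\sym^2f\times g)=2.357\ldots$, in agreement with the completed value computed in \cite[Example 1]{Chen}.
\end{rem}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

By Parseval's identity, \eqref{omega} and Lemma \ref{lem:period},
\[
\langle\Xi_k,\Xi_k\rangle=\frac{(k-1)G_k}{\pi^2}\M_k(g).
\]
For odd $k$ both sides are zero. In view of Lemma \ref{lem:norm}, it remains to show that $\pi^2F_k=(k-1)\Phi_k$. Put $\kappa=k-1$ and
\begin{equation}\label{QOmega}
Q_k(x):=\frac{\sin(2\kappa\arcsin x)}{\sqrt{1-x^2}},\qquad
\Omega_k(R):=\int_0^{\pi}Q_k\Bigl(\frac{\sin s}{R}\Bigr)\sin((2l-1)s)\,ds.
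\end{equation}

\begin{lem}\label{lem:kernel}
For every $k\ge2$,
\begin{equation}\label{Phiplane}
\Phi_k(\xi)=\iint_{\R^2}\frac{\Omega_k(R)}{R^2}\,e(-u\xi)\,du\,dv,\qquad R=\sqrt{1+u^2+v^2}.
\end{equation}
This equals $\pi^2F_k(\xi)/\kappa$ if $k>l$, and it vanishes if $k\le l$.
\end{lem}

\begin{proof}
In polar coordinates, the right-hand side of \eqref{Phiplane} is
\[
2\pi\int_1^\infty\Omega_k(R)J_0\bigl(2\pi\xi\sqrt{R^2-1}\bigr)\frac{dR}{R}.
\]
Insert \eqref{QOmega} and, for fixed $s$, substitute $R=\sin s/\sin t$. This gives \eqref{Phidef}.

Next, we have the elementary identities
\begin{gather*}
Q_k(x)=\sum_{n=1}^{\kappa}(-1)^{n-1}\binom{\kappa+n-1}{2n-1}(2x)^{2n-1},\\
\int_0^\pi(2\sin s)^{2n-1}\sin((2l-1)s)\,ds=(-1)^{l-1}\pi\binom{2n-1}{n-l}.
\end{gather*}
They give
\[
\Omega_k(R)=\pi\sum_{n=l}^{\kappa}c_nR^{1-2n},\qquad c_n:=\frac{(-1)^{n-l}(\kappa+n-1)!}{(\kappa-n)!\,(n-l)!\,(n+l-1)!}.
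\]
For $k\le l$ the sum is empty. For $k>l$, Clausen's formula \cite[16.12.2]{DLMF} shows that
\[
C_j^l(x)^2=\Bigl(\frac{\Gamma(j+2l)}{j!\,\Gamma(2l)}\Bigr)^2\,{}_3F_2\bigl(-j,\,j+2l,\,l;\ 2l,\,l+\tfrac12;\ 1-x^2\bigr).
\]
Substituting this into \eqref{psidef} and using the duplication formula, we obtain
\[
\psi_k(u)^2=\frac{\kappa}{\sqrt\pi}\sum_{n=l}^{\kappa}c_n\frac{\Gamma(n)}{\Gamma(n+1/2)}(1+u^2)^{-n}.
\]
On the other hand,
\[
\int_{\R}R^{-2n-1}dv=\sqrt\pi\,\frac{\Gamma(n)}{\Gamma(n+1/2)}(1+u^2)^{-n}.
\]
Hence $\psi_k(u)^2=\kappa\pi^{-2}\int_{\R}\Omega_k(R)R^{-2}dv$. Taking the Fourier transform in $u$ proves the lemma, and with it Theorem \ref{thm:rec}.
\end{proof}

\section{The first moment of quadratic twists}\label{sec:twists}

From now on, all implied constants are independent of $g$ and $l$. The next proof combines three known devices: the comparison of a strip with a fundamental domain, the quadratic large sieve, and the use of Hecke relations to move mass out of the cusp, as in Soundararajan's work \cite{Sound}.

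\begin{lem}\label{lem:twists}
For $Z\ge1$,
\begin{equation}\label{twistbound}
\sum_{m\le Z}\frac{\LL(m)}{\sqrt m}\ll l^{\epsilon}\bigl(Z^{1/2}+l^{2/3}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu=l+1/2$. An orbit of $\Gamma_0(4)$ has $O(1+1/y_0)$ points in the strip $0\le x<1$, $y\ge y_0$ \cite[Lemma 2.10]{Iw}. Integrating $|h|^2y^{\nu-2}$ over this strip, we get
\[
(4\pi)^{1-\nu}\sum_{m}\LL(m)\int_{4\pi my_0}^\infty e^{-y}y^{\nu-2}dy\ll(1+y_0^{-1})\langle h,h\rangle.
\]
Choose $y_0=(\nu-2)/(4\pi Z)$. For $m\le Z$ the integral is then at least $\Gamma(\nu-1)/2$. By \eqref{hnorm},
\begin{equation}\label{S1}
S(Z)\ll(Z+l)L(1,\sym^2g)\ll l^\epsilon(Z+l).
\end{equation}

Now let $Z\le l$. By \eqref{S1} we may assume that $l$ is large. Heath-Brown's inequality \cite[Corollary 2]{HB} states that
\[
\sum_{|D|\le Z}\Bigl|\sum_{n\le N}a_n\chi_D(n)\Bigr|^2\ll(ZN)^\epsilon(Z+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|,
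\]
where $D$ runs over fundamental discriminants. The approximate functional equation for $L(1/2,g\times\chi_D)$ has length $(l|D|)^{1+\epsilon}$. Separating $D$ from $n$ by Mellin inversion and using Deligne's bound, we obtain $\sum_{|D|\le Z}L(1/2,g\times\chi_D)^2\ll(lZ)^{1+\epsilon}$. Cauchy's inequality and the bound $b_D(n)\ll n^\epsilon$ now give
\begin{equation}\label{S2}
S(Z)\ll l^{1/2+\epsilon}Z.
\end{equation}

For a prime $p\nmid m$, the definition \eqref{Ldef} shows that, with a sign depending on $m$ and $p$,
\[
\LL(mp^2)=\Bigl(\lambda_g(p)\pm\frac1{\sqrt p}\Bigr)^2\LL(m),\quad
\LL(mp^4)=\Bigl(\lambda_g(p^2)\pm\frac{\lambda_g(p)}{\sqrt p}\Bigr)^2\LL(m).
\]
Since $\lambda_g(p)^2-\lambda_g(p^2)=1$, one of $|\lambda_g(p)|$ and $|\lambda_g(p^2)|$ is at least $1/2$. Hence $\LL(mp^2)+\LL(mp^4)\ge\LL(m)/12$ for $p>100$.

Sum this inequality over $m\le Z$ and over the primes $100<p\le p_0$ not dividing $m$, where $p_0=l^\epsilon(l/Z)^{1/4}$. For each $m$ there are $\gg p_0/\log l$ such primes, and each integer occurs $O(\log l)$ times as $mp^2$ or $mp^4$. So by \eqref{S1},
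\begin{equation}\label{S3}
S(Z)\ll\frac{(\log l)^2}{p_0}S(Zp_0^4)\ll l^{3/4+\epsilon}Z^{1/4}.
\end{equation}

The geometric mean of \eqref{S2} and \eqref{S3} with weights $1/3$ and $2/3$ is $S(Z)\ll l^{2/3+\epsilon}Z^{1/2}$. Using this for the dyadic ranges below $l$, and \eqref{S1} for those above $l$, we obtain \eqref{twistbound}.
\end{proof}

\section{Estimation of the averaged kernel}\label{sec:kernel}

We keep the assumptions of Theorem \ref{thm:mom} and suppose that $K$ is large. Let
\[
\Phi(\xi):=\sum_{k\in\Z}w\Bigl(\frac{k-K}{\Delta}\Bigr)\Phi_k(\xi),\qquad Y:=1+\frac{K}{\Delta^2}+\frac{l}{\Delta}.
\]
By Lemma \ref{lem:kernel}, the terms with $k\le l$ are zero.

\begin{lem}\label{lem:Phi}
Fix $0<\eta<\delta/2$. For $\xi\ge1/2$,
\begin{equation}\label{Phisize}
\Phi(\xi)\ll\frac{K^{\eta}}{\xi}\Bigl(\frac{\Delta}{K}\Bigr)^{1/2}.
\end{equation}
For $\xi\ge K^{3\eta}Y$,
\begin{equation}\label{Phidecay}
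\Phi(\xi)\ll(K\xi)^{-A}.
\end{equation}
\end{lem}

\begin{proof}
Put
\[
t_0=\frac{K^\eta}{\Delta},\qquad R=\frac{\sin s}{\sin t},\qquad
\rho=\sqrt{R^2-1}=\frac{\sqrt{\sin(s-t)\sin(s+t)}}{\sin t}.
\]
Then $t_0\le K^{-\delta/2}$ and $Kt_0\ge K^\delta$. Let $\chi$ be a fixed smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The change of variables between \eqref{Phidef} and \eqref{Phiplane} remains valid when cutoff functions are inserted, and we use both forms.

\smallskip
\emph{Step 1: localization to small $t$.} Let $Q=\sum_kw((k-K)/\Delta)Q_k$. This is a polynomial of degree $O(K)$, and
\[
H(t):=Q(\sin t)\cos t=\sum_{k\in\Z}w\Bigl(\frac{k-K}{\Delta}\Bigr)\sin((2k-2)t).
\]
By Poisson summation, $H'(t)\ll K^{-A}$ for $t_0\le t\le\pi/2$. It is here that we need $k$ to run over both parities. Since $H(\pi/2)=0$, we get $Q\ll K^{-A}$ on $[\sin t_0,1]$. By Markov's inequality for polynomials, the same holds for each derivative of $Q$.

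Now insert the factor $1-\chi(t/t_0)$. The resulting part of $\sum_kw((k-K)/\Delta)\Omega_k(R)$ vanishes for $R\ge1/\sin t_0$, and it is $O(K^{-A})$ together with all its derivatives. Integration by parts in $u$ in \eqref{Phiplane} shows that it contributes $O((K\xi)^{-A})$ to $\Phi(\xi)$.

Let $\Phi_k^*$ be the integral \eqref{Phidef} with the factor $\chi(t/t_0)$ inserted. There are $O(\Delta)$ values of $k$, each equal to $K(1+o(1))$. So it suffices to show that
\begin{equation}\label{single}
\Phi_k^*(\xi)\ll\frac{\log K}{\xi}\Bigl(\frac{t_0}{K}\Bigr)^{1/2},
\end{equation}
and that $\Phi_k^*$ satisfies \eqref{Phidecay}.

\smallskip
\emph{Step 2: proof of \eqref{single}.} The integrand is invariant under $s\mapsto\pi-s$, so we may restrict smoothly to $s\le2\pi/3$. We then use a smooth dyadic partition into pieces
\[
t\asymp T,\qquad s-t\asymp B,\qquad T\ll t_0,\quad B\ll1.
\]
On such a piece,
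\[
R\asymp\frac{B+T}{T},\qquad\rho\asymp\rho_1:=\frac{\sqrt{B(B+T)}}{T}.
\]
In the scaled variables $t/T$ and $(s-t)/B$, all derivatives of $\rho$ are $O(\rho_1)$. Define
\[
T_1=\min(T,B),\qquad U=KT_1,\qquad V=\xi\rho_1.
\]
The size of $V$ determines that of $B/T$, so each pair of dyadic sizes of $U$ and $V$ comes from $O(1)$ pieces. Also $B\asymp\rho_1(TT_1)^{1/2}$.

If $V>1$, we write $J_0(z)=z^{-1/2}\sum_\pm e^{\pm iz}W_\pm(z)$, where $z^iW_\pm^{(i)}(z)\ll1$ for $z\gg1$. If $V\le1$, we keep $J_0$ in the amplitude. The contribution of the piece is then
\begin{equation}\label{piece}
\ll\frac{B}{(1+V)^{1/2}}\max|\mathcal J|\ll\frac1\xi\Bigl(\frac{t_0}{K}\Bigr)^{1/2}\frac{U^{1/2}V}{(1+V)^{1/2}}\max|\mathcal J|.
\end{equation}
Here $\mathcal J=\int ae^{i\vartheta}$ is an integral in the scaled variables, $a$ is as in Lemma \ref{lem:osc}, and
\[
\vartheta=\pm(2k-2)t\pm(2l-1)s\pm2\pi\xi\rho.
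\]
The maximum is over the signs, and the last term of $\vartheta$ is absent if $V\le1$.

For fixed $s$, the amplitude and $\rho$ vary in $t$ on the scale $T_1$, and
\[
|\partial_t\rho|=R^2\rho^{-1}\cot t\asymp\rho_1/T_1.
\]
Thus the first and last terms of $\vartheta$ have $t$-derivatives of size $U/T_1$ and $V/T_1$. Call a piece \emph{stationary} if $V>1$ and $C^{-1}\le U/V\le C$, where $C$ is a large constant. For every other piece, integration by parts in $t$ gives
\begin{equation}\label{nonstat}
\mathcal J\ll(1+U+V)^{-A}.
\end{equation}
By \eqref{piece}, these pieces contribute $O(\xi^{-1}(t_0/K)^{1/2})$ in total.

Since $U\ll K$, there are $O(\log K)$ stationary pieces. The first two terms of $\vartheta$ are linear. Differentiating $\partial_t\rho=-R^2\rho^{-1}\cot t$ and $\partial_s\rho=R^2\rho^{-1}\cot s$ once more, we find
\[
\rho_{tt}\rho_{ss}-\rho_{ts}^2=-\frac{R^2\,(1+\sin^2s-2\sin^2t)}{\rho^2\sin^4t}.
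\]
As $t$ is small, the Hessian determinant of $\vartheta$ in the scaled variables has modulus
\[
\asymp\xi^2T^2B^2\frac{(B+T)^2}{\rho_1^2T^6}=V^2.
\]
Lemma \ref{lem:osc} gives $\mathcal J\ll V^{-1}$. By \eqref{piece}, each stationary piece contributes $O(\xi^{-1}(t_0/K)^{1/2})$. This proves \eqref{single}.

\smallskip
\emph{Step 3: decay for $\xi\ge K^{3\eta}Y$.} Let $\sigma(R)$ be a fixed smooth function, equal to $1$ for $R\le3/2$ and to $0$ for $R\ge2$. We split $\Phi_k^*$ by inserting $1-\sigma(R)$ and $\sigma(R)$.

For the first part we use the decomposition of Step 2. Now $B\gg T$, $\rho_1\asymp B/T$ and $V\gg\xi\ge K^{3\eta}$. By \eqref{nonstat}, the non-stationary pieces contribute $O((K\xi)^{-A})$. On a stationary piece $KT\asymp\xi B/T$, and therefore
\[
B\ll\frac{Kt_0^2}{\xi}\le K^{-\eta},\qquad lB\ll\frac{lt_0}{\xi}V\le K^{-2\eta}V.
\]
The first inequality shows that $s\asymp B$ is small, so $\partial_s\rho\asymp\rho_1/B$. The second then shows that $|\partial_s\vartheta|\asymp V/B$. Integration by parts in $s$ gives $\mathcal J\ll V^{-A}$, which is sufficient.

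For the second part we use \eqref{Phiplane}. The integrand in \eqref{QOmega} is even in $s$ and invariant under $s\mapsto\pi-s$. So $\Omega_k$ is replaced by
\[
\Omega^*(R)=\sigma(R)\int_{-\pi/2}^{\pi/2}\chi\Bigl(\frac{t}{t_0}\Bigr)\frac{\sin((2k-2)t)}{\cos t}\sin((2l-1)s)\,ds,
\]
where $t=\arcsin(R^{-1}\sin s)$. On the support we have $|s|\ll t_0$ and $\partial t/\partial s\ge1/2+o(1)$.

If $l\le K/4$, the phases $(2k-2)t\pm(2l-1)s$ have $s$-derivative $\gg K$. Each integration by parts in $s$ saves a factor $Kt_0\ge K^\delta$. Hence $\Omega^*$ and all its derivatives are $O(K^{-A})$, and we conclude as in Step 1.

If $l>K/4$, then $\xi\gg K^{2\eta}\cdot Kt_0$. The $i$th derivative of $\Omega^*$ is trivially $O((Kt_0)^i)$. Integrating by parts $i$ times in $u$ in \eqref{Phiplane}, we get the bound $(Kt_0/\xi)^i$. For large $i$ this is $O((K\xi)^{-A})$.
\end{proof}

\section{Proof of Theorems \ref{thm:mom} and \ref{thm:sub}}\label{sec:end}

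Multiply \eqref{reciprocity} by $w((k-K)/\Delta)$ and sum over all integers $k>l$. This produces the main term of \eqref{AF} and the remainder
\[
\mathcal E=\sum_{m,d\ge1}(-1)^{dm}\LL(m)\,\Phi\Bigl(\frac{d\sqrt m}{2}\Bigr).
\]
By \eqref{Phidecay} and \eqref{twistbound}, the terms with $d\sqrt m\ge2K^{3\eta}Y$ contribute $O(K^{-A})$. To the other terms we apply \eqref{Phisize} and then \eqref{twistbound}. If $\eta$ is small enough in terms of $\epsilon$, we obtain
\[
\mathcal E\ll K^{\eta}(\log K)\Bigl(\frac{\Delta}{K}\Bigr)^{1/2}\sum_{m\le4K^{6\eta}Y^2}\frac{\LL(m)}{\sqrt m}+K^{-A}
\ll K^{\epsilon}\Bigl(\frac{\Delta}{K}\Bigr)^{1/2}\Bigl(\frac{K}{\Delta^2}+\frac l\Delta+l^{2/3}\Bigr).
\]
This is the error term in \eqref{AF}, so Theorem \ref{thm:mom} is proved.

For Theorem \ref{thm:sub} we may assume that $l$ is odd and $k$ is large. Apply Theorem \ref{thm:mom} with $\delta=1/5$, a fixed $w\ge0$ satisfying $w(0)=1$, and
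\[
K=k,\qquad\Delta=k^{1/5}+(l^2/k)^{1/3}.
\]
Then $\Delta^{5/2}\ge K^{1/2}$ and $\Delta^{3/2}\ge lK^{-1/2}$. Since $l\le K$, also
\[
\Delta^{1/2}\ge l^{1/3}K^{-1/6}\ge l^{2/3}K^{-1/2}.
\]
Hence each of the three error terms in \eqref{AF} is $O(k^\epsilon\Delta)$, and so is the main term. All the central values are non-negative by Lemma \ref{lem:period}, and $\omega_f\gg k^{-1-\epsilon}$. Keeping a single form $f$, we conclude that
\[
L(1/2,\sym^2f\times g)\ll k^{1+\epsilon}\Delta\ll k^{6/5+\epsilon}+(kl)^{2/3+\epsilon}.
\]

It remains to compare this with \eqref{convexity}. For $l\le k/2$ the convexity bound has size $kl^{1/2}$. It exceeds $(kl)^{2/3}$ by a factor of at least $k^{1/6}$, and it exceeds $k^{6/5}$ by a factor of at least $k^{\delta/2}$ when $l\ge k^{2/5+\delta}$. For $l>k/2$ it has size $k(k-l)^{1/2}$, which exceeds $k^{4/3}$ by a factor of at least $k^{\delta/2}$ when $k-l\ge k^{2/3+\delta}$. This proves Theorem \ref{thm:sub}.

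\end{document}
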